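\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\O{\Omega}
\def\eps{\varepsilon}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[The Kohler-Jobin inequality and the whole spectrum]{The Kohler-Jobin inequality, the whole Dirichlet spectrum and the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two sharp isoperimetric inequalities involving all the Dirichlet eigenvalues $\lambda_k$ of a simply connected plane domain. The disc is the only minimizer of $\sum_k\lambda_k^{-2}$ when $\lambda_1$ is prescribed, and the only maximizer when the torsional rigidity is prescribed. Together they give the Kohler-Jobin inequality. They follow from a monotonicity in $p$ of the integrals $\iint G^p$ of the Green function, and from a sharp bound for $\lambda_1$ in terms of the conformal moment of inertia. For bounded open sets in any dimension we also prove a parabolic Kohler-Jobin inequality: the Brownian exit time, integrated over the starting point, is dominated in the convex order by that of the ball with the same torsional rigidity.
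\end{abstract}

\maketitle

\section{Introduction}

The classical isoperimetric inequalities of mathematical physics compare a domain with the ball of the same measure. Stronger ones arise when the measure is replaced by a second physical quantity. For an open set $\O\subset\R^d$ of finite measure we consider the following quantities.

$\bullet\ $ The {\it eigenvalues} $\lambda_1(\O)\le\lambda_2(\O)\le\dots$ of the Dirichlet Laplacian, and, when $d=2$, the sum
\[
Z(\O)=\sum_{k\ge1}\lambda_k(\O)^{-2}\,.
\]

$\bullet\ $ The {\it torsional rigidity} $T(\O)=\int_\O w_\O$, where $w_\O\in H^1_0(\O)$ solves $-\Delta w_\O=1$.

$\bullet\ $ The {\it heat content} $Q_\O(t)=\int_\O e^{t\Delta}1$, with Dirichlet conditions. One has $Q_\O(0)=|\O|$ and $\int_0^\infty Q_\O=T(\O)$.

Kohler-Jobin~\cite{kj78} proved the conjecture of P\'olya and Szeg\H{o} that
\begin{equation}\label{kj}
\lambda_1(\O)^{(d+2)/2}\,T(\O)\ge\lambda_1(B)^{(d+2)/2}\,T(B)
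\end{equation}
for every ball $B$. Buttazzo and Pratelli~\cite{bp} showed that the Blaschke-Santal\'o diagram of $\lambda_1$ and $T$ is a region between two graphs, and the lower graph is given by~\eqref{kj}. The inequality has been extended to generalized torsion problems~\cite{kj81}, to the $p$-Laplacian~\cite{bra} and to the fractional Laplacian~\cite{bdfpv}. A quantitative version is in~\cite{abc}, and Villone~\cite{vil} has recently derived it from Chiti's comparison theorem~\cite{chi}. These results involve only the first eigenvalue, and only stationary problems.

Much less is known about the rest of the spectrum. In the plane, the disc maximizes $Z$ for given area (Luttinger~\cite{lut}). Among simply connected domains it minimizes $Z$ for given maximal conformal radius (P\'olya and Schiffer~\cite{ps}; see also~\cite{lm,dh}). When $\lambda_1$ is given, the disc maximizes $\lambda_2$ (Ashbaugh and Benguria~\cite{ab}). It does not maximize $\lambda_3$: the rectangle with sides $\sqrt8$ and $\sqrt3$ has $\lambda_3/\lambda_1=35/11$, against $2.53\ldots$ for the disc. So the spectra cannot be compared term by term.

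We show that the disc is nevertheless extremal for $Z$, both for given $\lambda_1$ and for given $T$. Let $\O\subset\R^2$ be simply connected, with Green function $G_\O$ and conformal radius $R_\O$, and set
\begin{align*}
M_p(\O)=\int_\O\int_\O G_\O(x,y)^p\,dx\,dy\,, && I(\O)=\int_\O R_\O(x)^2\,dx\,.
\end{align*}
Since $G_\O$ is the kernel of $(-\Delta)^{-1}$, we have $M_0=|\O|^2$, $M_1=T$ and $M_2=Z$. The quantity $I$ is Avkhadiev's {\it conformal moment of inertia}~\cite{avk}. Let $j=2.4048\ldots$ be the first zero of the Bessel function $J_0$. For the unit disc $\D$ it is well known that
\begin{align*}
\lambda_1(\D)=j^2\,, && I(\D)=\frac\pi3\,, && Z(\D)=\frac{\pi^2}{48}-\frac5{32}\,, && T(\D)=\frac\pi8\,.
\end{align*}

\begin{theo}\label{main}
Let $\O\subset\R^2$ be a simply connected domain of finite area which is not a disc. Then $p\mapsto M_p(\O)/M_p(\D)$ is strictly decreasing on $[0,+\infty)$, and
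\begin{equation}\label{chain}
\bigg(\frac{\lambda_1(\D)}{\lambda_1(\O)}\bigg)^2<\frac{I(\O)}{I(\D)}<\frac{Z(\O)}{Z(\D)}<\frac{T(\O)}{T(\D)}<\bigg(\frac{|\O|}{|\D|}\bigg)^2 .
\end{equation}
For a disc the five terms coincide. In particular, every simply connected domain of finite area satisfies
\begin{align}
\sum_{k\ge1}\Big(\frac{\lambda_1}{\lambda_k}\Big)^2&\ge j^4\Big(\frac{\pi^2}{48}-\frac5{32}\Big)=1.651\ldots\,,\label{low}\\
\sum_{k\ge1}\frac1{\lambda_k^2}&\le\Big(\frac\pi6-\frac5{4\pi}\Big)\,T\,,\label{up}
\end{align}
and in each case equality holds only for discs.
\end{theo}

The last inequality in~\eqref{chain} is Saint-Venant's. The comparison of the first and fourth terms is~\eqref{kj}, and that of the second and fourth is due to Salahudinov~\cite{sal}. To our knowledge, the first three inequalities and the monotonicity in $p$ are new.

Inequality~\eqref{low} is a sharp bound of Payne-P\'olya-Weinberger type for the entire spectrum. Since $\lambda_1\le j^2/\max R_\O^2$, it strengthens the P\'olya-Schiffer bound for $Z$. Inequality~\eqref{up} strengthens Luttinger's bound for $Z$ in the same way that~\eqref{kj} strengthens the Faber-Krahn inequality.

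Our second result holds in every dimension, with no topological assumption. Let $\tau_\O$ be the exit time from $\O$ of the Brownian motion generated by $\Delta$.

\begin{theo}\label{heat}
Let $\O\subset\R^d$, $d\ge2$, be a nonempty bounded open set and let $B$ be a ball.

{\rm(a)} If $\lambda_1(\O)=\lambda_1(B)=\lambda$, then
\[
\int_0^te^{\lambda s}Q_\O(s)\,ds\ge\int_0^te^{\lambda s}Q_B(s)\,ds\qquad\text{for every }t>0\,.
\]

{\rm(b)} If $T(\O)=T(B)$, then $\int_0^tQ_\O\ge\int_0^tQ_B$ for every $t>0$. Consequently,
\[
\int_\O\mathbb E_x\big[\Psi(\tau_\O)\big]\,dx\le\int_B\mathbb E_x\big[\Psi(\tau_B)\big]\,dx
\]
for every convex $\Psi:[0,+\infty)\to[0,+\infty)$ with $\Psi(0)=0$.
\end{theo}

Part~(a) contains three classical results. Dividing by $t$, one obtains the Faber-Krahn inequality as $t\to0$, and, for connected $\O$, the Payne-Rayner inequality as $t\to\infty$. Integrating against $\lambda e^{-\lambda t}\,dt$ gives~\eqref{kj}.

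Let us describe the method. Symmetrizing $G_\O(\cdot,y)$ for each $y$ does not give~\eqref{up}, because this already loses something on a disc when $y$ is not the centre. We therefore treat the two variables together. The M\"obius group splits the Bergman space of the bidisc into irreducible pieces, and this writes the distribution of $G_\O$ as a positive combination of explicit, ordered distributions. The coefficient of the lowest one is $I(\O)/I(\D)$. To compare it with $\lambda_1$ we use a theorem of Kulikov~\cite{kul}, which reduces the question to a one-dimensional inequality for monotone weights. For Theorem~\ref{heat}, we subtract the evolving solution from a multiple of a stationary one, chosen so that on the ball the difference has zero normal derivative.

The paper is organized as follows. Section~\ref{stools} collects the tools. Theorem~\ref{main} is proved in Sections~\ref{sgreen} and~\ref{seigen}, and Theorem~\ref{heat} in Section~\ref{sheat}. Section~\ref{sdiag} gives the consequences for Blaschke-Santal\'o diagrams, and Remark~\ref{open} lists what we have not been able to prove.

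\section{The conformal radius and the hyperbolic symmetrization\label{stools}}

In Sections~\ref{stools}--\ref{seigen}, $\O$ is a simply connected plane domain of finite area, $f:\D\to\O$ is a conformal bijection, and $dz$ denotes area measure. We set
\begin{align*}
r(z)=|f'(z)|(1-|z|^2)\,, && q(z,w)=\bigg|\frac{z-w}{1-\bar zw}\bigg|^2 .
\end{align*}
Then $R_\O\circ f=r$ and $4\pi G_\O(f(z),f(w))=\log\big(1/q(z,w)\big)$. Hence
\begin{equation}\label{transp}
\begin{split}
M_p(\O)&=\iint_{\D^2}\Big(\frac1{4\pi}\log\frac1q\Big)^p|f'(z)f'(w)|^2\,dz\,dw\,,\\
I(\O)&=\int_\D|f'|^4(1-|z|^2)^2\,dz\,.
\end{split}
\end{equation}

Let $dm=\pi^{-1}(1-|z|^2)^{-2}dz$ be the hyperbolic measure. For $v\ge0$ on $\D$, let $v^\sharp$ be the radial nonincreasing function equimeasurable with $v$ with respect to $m$. We use three known facts.

\begin{enumerate}
\item The Hardy-Littlewood inequality $\int uv\,dm\le\int u^\sharp v^\sharp\,dm$.

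\item The hyperbolic P\'olya-Szeg\H{o} inequality~\cite[Chapter~7]{bae}. If $0\le v\in H^1_0(\D)$, then $v^\sharp\in H^1_0(\D)$ and $\int_\D|\nabla v^\sharp|^2\,dz\le\int_\D|\nabla v|^2\,dz$. (By Hardy's inequality, $H^1_0(\D)$ is the space $H^1$ of the hyperbolic plane.)

\item Kulikov's theorem~\cite[Theorem~2.1]{kul}, which builds on the method of Nicola and Tilli~\cite{nt}. Let $g$ be holomorphic in $\D$, and suppose that $u=|g|(1-|z|^2)$ tends to $0$ uniformly as $|z|\to1$. Then $t\mapsto t\big(1+m(\{u>t\})\big)$ is nonincreasing on $(0,\max u)$.
\end{enumerate}

\begin{lemm}\label{weight}
The radial function $\rho(z)=r^\sharp(z)^2/(1-|z|^2)^2$ is nondecreasing in $|z|$, and
\begin{align*}
\int_\D\rho\,dz=|\O|\,, && \int_\D\rho^2(1-|z|^2)^2\,dz=I(\O)\,.
\end{align*}
\end{lemm}
\begin{proof}
Since $f'\in L^2(\D)$, the mean value inequality shows that $r\to0$ uniformly as $|z|\to1$. Moreover $r$ is positive and real analytic. So $t\mapsto m(\{r>t\})$ is a continuous decreasing bijection from $(0,\max r]$ onto $[0,+\infty)$.

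The centred disc of radius $|z|$ has hyperbolic measure $(1-|z|^2)^{-1}-1$. For $t=r^\sharp(z)$ we thus have $t\big(1+m(\{r>t\})\big)=\sqrt{\rho(z)}$, and the monotonicity follows from~(3). By equimeasurability, the two integrals equal $\pi\int r^2\,dm=|\O|$ and $\pi\int r^4\,dm=I(\O)$.
\end{proof}

\section{The distribution of the Green function\label{sgreen}}

Let $A^2$ be the space of holomorphic functions in $L^2(\D^2)$. For $F\in A^2$, let $\mu_F$ be the image of the measure $|F|^2\,dz\,dw$ under the map $q$. We first compute $\mu_F$ for the powers of $z-w$.

\begin{lemm}\label{model}
For every integer $n\ge0$, the measure $\mu_{(z-w)^n}$ has a positive density $a_n$ on $(0,1)$. For $n\ge1$, the ratio $a_n/a_0$ is strictly increasing.
\end{lemm}
\begin{proof}
For fixed $z$, substitute $w=(z+\zeta)/(1+\bar z\zeta)$. Then $q=|\zeta|^2$ and
\[
|z-w|^{2n}\,dw=|\zeta|^{2n}\,\frac{(1-|z|^2)^{2n+2}}{|1+\bar z\zeta|^{2n+4}}\,d\zeta\,.
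\]
Expand $(1+\bar z\zeta)^{-n-2}$ in a power series, and integrate over the argument of $\zeta$ and over $z$. Writing $(a)_k=a(a+1)\cdots(a+k-1)$, we find
\[
a_n(q)=\pi^2q^n\sum_{k\ge0}\frac{(n+2)_k^2}{k!^2}\,q^k\int_0^1x^k(1-x)^{2n+2}\,dx=\frac{\pi^2q^n}{2n+3}\,S_n(q)\,,
\]
where
\begin{align*}
S_n(q)=\sum_{k\ge0}\gamma_{n,k}\,q^k\,, && \gamma_{n,k}=\frac{(n+2)_k^2}{k!\,(2n+4)_k}\,.
\end{align*}
With $a=n+2$, the quantity
\[
(k+1)\frac{\gamma_{n,k+1}}{\gamma_{n,k}}=\frac{(a+k)^2}{2a+k}=k+\frac{a^2}{2a+k}
\]
increases with $a$. Hence $\gamma_{n,k}/\gamma_{0,k}$ is nondecreasing in $k$, and
\[
S_n'S_0-S_nS_0'=\sum_{k>l}(k-l)\big(\gamma_{n,k}\gamma_{0,l}-\gamma_{n,l}\gamma_{0,k}\big)q^{k+l-1}\ge0\,.
\]
So $S_n/S_0$ is nondecreasing, and the factor $q^n$ gives strict monotonicity.
\end{proof}

The next lemma rests on the classical decomposition of a tensor product of two holomorphic discrete series of $SL_2(\R)$, see~\cite{rep}. We include a proof of the part we need.

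\begin{lemm}\label{mixture}
Let $F(z,w)=f'(z)f'(w)$. Then $\mu_F=h\,a_0\,dq$, where $h$ is nondecreasing on $(0,1)$ and $h\ge I(\O)/I(\D)$. If $\O$ is not a disc, then $h$ is strictly increasing.
\end{lemm}
\begin{proof}
An automorphism $g$ of $\D$ acts on functions of two variables by
\[
U_gP(z,w)=P\big(g(z),g(w)\big)\,g'(z)\,g'(w)\,.
\]
For a bounded real Borel function $\varphi$, consider the Hermitian forms
\begin{align*}
\mathcal B_\varphi(P,H)&=\iint_{\D^2}\varphi(q)\,P\,\overline H\,dz\,dw\,,\\
\mathcal B_*(P,H)&=\int_\D P(z,z)\,\overline{H(z,z)}\,(1-|z|^2)^2\,dz\,.
\end{align*}
Both are invariant under every $U_g$. Let $\mathcal B$ be any of these forms. Invariance under rotations shows that homogeneous polynomials of different degrees are $\mathcal B$-orthogonal.

Next take $g(z)=(z+\eps)/(1+\bar\eps z)$, with $\eps$ small and complex. For a polynomial $P$ we have $U_gP=P+\eps LP-\bar\eps EP+O(|\eps|^2)$ uniformly on $\D^2$, where
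\begin{align*}
L=\partial_z+\partial_w\,, && E=z^2\partial_z+w^2\partial_w+2(z+w)\,.
\end{align*}
The coefficient of $\bar\eps$ in the identity $\mathcal B(U_gP,U_gH)=\mathcal B(P,H)$ gives
\begin{equation}\label{adj}
\mathcal B(EP,H)=\mathcal B(P,LH)
\end{equation}
for all polynomials $P$ and $H$.

Set $e_{n,k}=E^k(z-w)^n$, which is homogeneous of degree $n+k$. We have $Le_{n,0}=0$ and $LE-EL=2z\partial_z+2w\partial_w+4$. It follows that $Le_{n,k}=k(2n+k+3)\,e_{n,k-1}$. Repeated use of~\eqref{adj} now shows that $\mathcal B(e_{n,k},e_{n',k'})=0$ if $k\ne k'$. The same holds if $k=k'$ and $n\ne n'$, because the degrees differ. It also shows that
\begin{align*}
\mathcal B(e_{n,k},e_{n,k})=\kappa_{n,k}\,\mathcal B(e_{n,0},e_{n,0})\,, && \kappa_{n,k}=\prod_{i=1}^ki(2n+i+3)\,.
\end{align*}
The constants $\kappa_{n,k}$ are positive and do not depend on $\mathcal B$.

Taking $\varphi=1$, we see that the $e_{n,k}$ are nonzero and orthogonal in $A^2$. There are $N+1$ of them of degree $N$, so they span the polynomials and form an orthogonal basis of $A^2$. Write $F=\sum b_{n,k}e_{n,k}$ and set $c_n=\sum_k\kappa_{n,k}|b_{n,k}|^2$. Each $\mathcal B_\varphi$ is continuous on $A^2$, so $\mathcal B_\varphi(F,F)=\sum_nc_n\int\varphi\,a_n\,dq$. This means that
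\begin{equation}\label{defh}
\mu_F=h\,a_0\,dq\,,\qquad h=c_0+\sum_{n\ge1}c_n\frac{a_n}{a_0}\,.
\end{equation}
By Lemma~\ref{model}, $h$ is nondecreasing. It is finite on $(0,1)$ because $\mu_F$ is a finite measure.

We have $\mathcal B_*(e_{0,0},e_{0,0})=\pi/3$ and $\mathcal B_*(e_{n,0},e_{n,0})=0$ for $n\ge1$. Hence $\mathcal B_*(P,P)\le\|P\|^2_{A^2}/(3\pi)$ for polynomials, and by Fatou's lemma for all $P\in A^2$. So $\mathcal B_*$ is continuous too, and~\eqref{transp} gives $I(\O)=\mathcal B_*(F,F)=c_0\,\pi/3$. Thus $c_0=I(\O)/I(\D)$.

Suppose finally that $h$ is not strictly increasing. Then $c_2=0$, so $F$ is orthogonal to $(z-w)^2$ in $A^2$. If $f'=\sum\beta_kz^k$, this reads $\frac23\beta_0\beta_2-\frac12\beta_1^2=0$, which says that the Schwarzian derivative of $f$ vanishes at $0$. The measure $\mu_F$ does not change when $f$ is replaced by $f\circ g$, so the Schwarzian derivative vanishes everywhere. Then $f$ is a M\"obius map, and $\O$, having finite area, is a disc.
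\end{proof}

\section{The case of the first eigenvalue\label{seigen}}

We write radial functions on $\D$ in the variable $s=1-|z|^2\in(0,1)$. Then $dz$ becomes $\pi\,ds$, and
\begin{align*}
\int_\D|\nabla v|^2\,dz=\pi D(v)\,, && D(v)=4\int_0^1(1-s)\,v'(s)^2\,ds\,.
\end{align*}
The first radial Dirichlet eigenfunction is $v_1(s)=J_0(j\sqrt{1-s})$. The second radial eigenvalue is $j_2^2$, where $j_2=5.5200\ldots$ is the second zero of $J_0$. We shall use the numerical values
\begin{align}\label{num}
j^2=5.783\ldots\,, && \frac{j^2}{j_2^2}<0.19\,, && \int_0^1v_1^2\,ds=J_1(j)^2>0.2695\,.
\end{align}

\begin{lemm}\label{oned}
Let $d\nu=3s^2\,ds$ on $(0,1)$, and let $\rho\ge0$ be nonincreasing in $s$, with $\int\rho^2\,d\nu=1$. Then every radial $v\in H^1_0(\D)$ satisfies
\[
\int_0^1\rho\,v^2\,ds\le\frac{D(v)}{j^2}\,.
\]
If equality holds for some $v\ne0$, then $\rho=1$ almost everywhere.
\end{lemm}
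\begin{proof}
Write $v=\alpha v_1+\phi$ with $\int v_1\phi\,ds=0$, and set
\begin{align*}
X=\alpha^2J_1(j)^2\,, && Y=\frac{D(\phi)}{j^2}\,, && b=\int_0^1\phi^2\,ds\,.
\end{align*}
Then $D(v)/j^2=X+Y$, and $b\le0.19\,Y$ by~\eqref{num}. Write also $\rho=\bar\rho+\sigma$, where $\bar\rho=\int\rho\,d\nu$. Since $\nu$ is a probability measure, $\bar\rho^{\,2}+\|\sigma\|^2=1$, the norm being that of $L^2(\nu)$. We have
\begin{equation}\label{split}
\int\rho\,v^2\,ds=\bar\rho\,(X+b)+\alpha^2\int\sigma v_1^2\,ds+2\alpha\int\sigma v_1\phi\,ds+\int\sigma\phi^2\,ds\,,
\end{equation}
and we estimate the three integrals on the right in turn.

{\it The first integral.} The function $J_1(x)/x$ decreases on $(0,j)$, so $v_1$ is convex in $s$. As $v_1(0)=0$ and $v_1(1)=1$, the ratio $v_1/s$ is nondecreasing, with values in $[0,1]$. The function $\sigma$ is nonincreasing with zero mean, so Chebyshev's integral inequality gives
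\begin{equation}\label{e1}
\int\sigma v_1^2\,ds=\frac13\int\sigma\,\Big(\frac{v_1}s\Big)^2d\nu\le0\,.
\end{equation}

{\it The second integral.} From $0\le v_1\le s$, the Cauchy-Schwarz inequality and~\eqref{num},
\begin{equation}\label{e2}
2\alpha\int\sigma v_1\phi\,ds\le\|\sigma\|\bigg(\frac{4Xb}{3J_1(j)^2}\bigg)^{1/2}\le0.97\,\|\sigma\|\sqrt{XY}\,.
\end{equation}

{\it The third integral.} We may assume $Y>0$. Let $\Phi(s)=\int_0^s\phi^2$. For fixed $s$, the function $\psi(t)=\phi(st)$ vanishes at $t=0$. Hence $4\int_0^1\psi'^2\ge\pi^2\int_0^1\psi^2$ and $D(\psi)\ge j^2\int_0^1\psi^2$. Since $1-st=(1-s)+s(1-t)$, we obtain
\[
j^2Y\ge\frac4s\int_0^1(1-st)\,\psi'(t)^2\,dt\ge\big((1-s)\pi^2+sj^2\big)\frac{\Phi(s)}{s^2}\,.
\]
For $s\le0.51$ we have $(1-s)\pi^2+sj^2>7.78>\frac43j^2$, and so $\Phi(s)\le\frac34Ys^2$. For $s\ge0.51$ the same bound holds, because $\Phi(s)\le b\le0.19\,Y$.

Define $s_*\le0.51$ by $\frac34Ys_*^2=b$. Let $\chi(s)=\frac32Ys$ for $s<s_*$, and $\chi(s)=0$ otherwise. We have shown that $\Phi(s)\le\int_0^s\chi$ for all $s$, with equality at $s=1$. The superlevel sets of $\rho$ are intervals starting at $0$, so $\int\rho\,\phi^2\,ds\le\int\rho\,\chi\,ds$. Subtracting $\bar\rho\,b$ from both sides,
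\begin{equation}\label{e3}
\int\sigma\phi^2\,ds\le\frac32Y\int_0^{s_*}\sigma s\,ds\le\|\sigma\|\,Y\sqrt{\frac{3s_*}4}\le0.62\,\|\sigma\|\,Y\,.
\end{equation}

{\it Conclusion.} Inserting~\eqref{e1}--\eqref{e3} in~\eqref{split} gives
\begin{equation}\label{e4}
\int\rho\,v^2\,ds\le\bar\rho\,(X+0.19\,Y)+\|\sigma\|\big(0.97\sqrt{XY}+0.62\,Y\big)\,.
\end{equation}
By the Cauchy-Schwarz inequality in $\R^2$, the square of the right-hand side is at most
\begin{multline*}
(X+0.19\,Y)^2+\big(0.97\sqrt{XY}+0.62\,Y\big)^2\\
=(X+Y)^2-Y\big(0.6791\,X-1.2028\sqrt{XY}+0.5795\,Y\big)\,.
\end{multline*}
The last bracket is a positive definite form in $\sqrt X$ and $\sqrt Y$, because
\[
1.2028^2<1.45<1.57<4\cdot0.6791\cdot0.5795\,.
\]
This proves the inequality. Equality forces $Y=0$. If $v\ne0$, then $X>0$ and~\eqref{e4} gives $\bar\rho=1$, hence $\sigma=0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main})]
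The five terms in~\eqref{chain} all scale as the fourth power of a length, so they coincide for a disc. Let $\O$ not be a disc. After a dilation we may assume that $I(\O)=I(\D)$.

By~\eqref{transp} and Lemma~\ref{mixture},
\[
\frac{M_p(\O)}{M_p(\D)}=\frac{\int_0^1h(q)\,\log^p(1/q)\,a_0(q)\,dq}{\int_0^1\log^p(1/q)\,a_0(q)\,dq}\,,
\]
where $h$ is strictly increasing and $h\ge1$. The integrals are finite, since $ha_0$ is integrable and is bounded near $0$. In particular the ratio is larger than $1$ for every $p\ge0$. If $p'>p$, the function $\log^{p'-p}(1/q)$ is strictly decreasing. Chebyshev's inequality then shows that the ratio at $p'$ is strictly smaller than the ratio at $p$. The choices $p=0,1,2$ give the last three inequalities in~\eqref{chain}.

It remains to prove that $\lambda_1(\O)>j^2$. The function $\rho$ of Lemma~\ref{weight} satisfies the assumptions of Lemma~\ref{oned}. Let $u\ge0$ be a first eigenfunction of $\O$. By conformal invariance of the Dirichlet integral, $v=u\circ f$ belongs to $H^1_0(\D)$. Facts~(1) and~(2) of Section~\ref{stools} and Lemma~\ref{oned} yield
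\[
\int_\O u^2=\pi\int_\D r^2v^2\,dm\le\int_\D\rho\,(v^\sharp)^2\,dz\le\frac1{j^2}\int_\D|\nabla v^\sharp|^2\,dz\le\frac1{j^2}\int_\O|\nabla u|^2\,.
\]
Thus $\lambda_1(\O)\ge j^2$. If equality held, then $\rho=1$, and Lemma~\ref{weight} would give $|\O|=\pi$. This contradicts $M_0(\O)/M_0(\D)>1$.
\end{proof}

\section{The case of the heat content\label{sheat}}

In this section $\O\subset\R^d$ is bounded and open, $B$ is a ball centred at the origin, and all functions are extended by zero. We denote by $g^*$ the decreasing rearrangement on $(0,+\infty)$ of a function $g\ge0$. We write $g\prec g_B$ when $\int_0^sg^*\le\int_0^sg_B^*$ for every $s>0$. Two such relations can be added, provided their right-hand sides are radial and nonincreasing. We set $N(s)=d^2\omega_d^{2/d}s^{2-2/d}$, where $\omega_d$ is the measure of the unit ball.

The following comparison requires no relation between $|\O|$ and $|B|$.

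\begin{lemm}\label{comp}
Let $a>0$ and $c\ge0$. Let $g_B\ge0$ be smooth on $\overline B$, radial and nonincreasing, and let $0\le g\in L^2(\O)$ satisfy $g\prec g_B$. Suppose that $y\in H^1_0(\O)$ and $y_B\in H^1_0(B)$ satisfy
\begin{align*}
-\Delta y+ay\le g-c\ \text{ in }\O\,, && -\Delta y_B+ay_B=g_B-c\ \text{ in }B\,,
\end{align*}
and that $\nabla y_B=0$ on $\partial B$. Then $y_B$ is radial, nonincreasing and nonnegative, and $y^+\prec y_B$.
\end{lemm}
\begin{proof}
The function $y_B$ is smooth and radial. Its derivative $\eta$ with respect to $\xi=|x|$ vanishes at the centre and on $\partial B$, and solves
\[
-\eta''-\frac{d-1}\xi\,\eta'+\Big(a+\frac{d-1}{\xi^2}\Big)\eta=g_B'\le0\,.
\]
So $\eta\le0$ by the maximum principle, and then $y_B\ge0$.

Set $S=|\{y>0\}|$ and
\begin{align*}
K(s)=\int_0^s(y^+)^*\,, && K_B(s)=\int_0^sy_B^*\,, && \Gamma(s)=\int_0^sg_B^*-cs\,.
\end{align*}
The derivatives $K'$ and $K_B'$ are locally absolutely continuous on $(0,+\infty)$. Testing with truncations of $y$ gives, for almost every $t>0$,
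\[
0\le-\frac{d}{dt}\int_{\{y>t\}}|\nabla y|^2\le\int_{\{y>t\}}(g-c-ay)\le(\Gamma-aK)\big(|\{y>t\}|\big)\,.
\]
As in Talenti~\cite{tal}, the coarea formula and the isoperimetric inequality turn this into
\begin{equation}\label{sub}
-NK''+aK\le\Gamma\qquad\text{a.e. in }(0,S)\,.
\end{equation}
(On an interval where $K'$ is constant, $\Gamma-aK$ is concave and is nonnegative at the endpoints, so~\eqref{sub} holds there too.)

On the ball, $-NK_B''+aK_B=\Gamma$ in $(0,|B|)$. For $s>|B|$ we have $K_B''(s)=0$. Since $y_B$ has no flux through $\partial B$, we also have
\[
aK_B(s)=\int_Bg_B-c|B|\ge\Gamma(s)\qquad\text{for }s>|B|\,.
\]
Therefore $W=K-K_B$ satisfies $NW''\ge aW$ a.e. in $(0,S)$. Moreover $W(0)=0$, and $W$ is nonincreasing on $[S,+\infty)$.

If $W$ were positive somewhere, it would have a positive maximum at some $s_1\in(0,S]$, with $W'(s_1)=0$. But $W$ would be strictly convex in a left neighbourhood of $s_1$, which is impossible. Hence $W\le0$.
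\end{proof}

\begin{proof}[Proof (of Theorem~\ref{heat})]
We treat the two cases together. In each of them we choose numbers $\alpha,\eps$ and nonnegative functions $\phi\in H^1_0(\O)$, $\phi_B\in H^1_0(B)$. Both functions solve $-\Delta\phi-\alpha\phi=\eps$ in their own domain, and
\begin{equation}\label{ref}
\int_\O\phi=\int_B\phi_B>0\,,\qquad\phi\prec\phi_B\,.
\end{equation}

In case~(a), take $\alpha=\lambda$, $\eps=0$, and first eigenfunctions with the same integral, $\phi$ being supported in one component of $\O$. Then~\eqref{ref} is Chiti's theorem~\cite{chi}; see~\cite[Theorem~2.2]{vil} for this formulation.

In case~(b), take $\alpha=0$, $\eps=1$, $\phi=w_\O$ and $\phi_B=w_B$. By~\cite{tal} we have $-N(s)(w_\O^*)'(s)\le s$, and $w_B^*$ satisfies this with equality on $(0,|B|)$. So $w_\O^*-w_B^*$ is nondecreasing on $(0,|B|)$ and nonnegative afterwards. Its integral is zero, which gives~\eqref{ref}.

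We discretize the heat equation implicitly in time, as is customary in parabolic symmetrization (see~\cite{vaz,alt}). Fix $\delta>0$ such that $a=\delta^{-1}-\alpha>0$. Define $U_n\in H^1_0(\O)$ by
\begin{align*}
U_0=0\,, && -\Delta U_{n+1}+aU_{n+1}=\delta^{-1}U_n+1\,,
\end{align*}
and define $V_n\in H^1_0(B)$ in the same way. Let $\theta_n$ be the ratio of the normal derivatives of $V_n$ and $\phi_B$ on $\partial B$. By the maximum principle $V_n\le V_{n+1}$, so $0=\theta_0\le\theta_1\le\dots$. In case~(b) we also have $V_n\le w_B$, so $\theta_n\le1$. Thus $1-\eps\theta_n\ge0$ in both cases.

The functions $y_n=\theta_n\phi-U_n$ satisfy
\[
-\Delta y_{n+1}+ay_{n+1}=\frac{y_n+(\theta_{n+1}-\theta_n)\phi}\delta-(1-\eps\theta_{n+1})\,.
\]
The functions $y_{n,B}=\theta_n\phi_B-V_n$ satisfy the corresponding equation in $B$, and $\nabla y_{n,B}=0$ on $\partial B$ by the choice of $\theta_n$.

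We claim that $y_{n,B}$ is radial, nonincreasing and nonnegative, and that $y_n^+\prec y_{n,B}$. This is trivial for $n=0$. The inductive step follows from~\eqref{ref} and Lemma~\ref{comp}, applied with $c=1-\eps\theta_{n+1}$ and
\begin{align*}
g=\frac{y_n^++(\theta_{n+1}-\theta_n)\phi}\delta\,, && g_B=\frac{y_{n,B}+(\theta_{n+1}-\theta_n)\phi_B}\delta\,.
\end{align*}
In particular $\int_\O y_n\le\int_By_{n,B}$. By~\eqref{ref}, this says that $\int_\O U_n\ge\int_BV_n$.

Now take $\delta=t/n$ and let $n\to\infty$. The Dirichlet operator $\mathcal A=-\Delta-\alpha$ is nonnegative, so the spectral theorem gives
\[
U_n=\delta\sum_{k=1}^n(1+\delta\mathcal A)^{-k}1\longrightarrow\int_0^te^{-s\mathcal A}1\,ds\qquad\text{in }L^2(\O)\,.
\]
The same holds on $B$. Hence $\int_0^te^{\alpha s}Q_\O\,ds\ge\int_0^te^{\alpha s}Q_B\,ds$, which is~(a) and the first assertion of~(b).

In case~(b) the integrals of $Q_\O$ and $Q_B$ over $(0,+\infty)$ are equal. Therefore
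\[
\int_\O\mathbb E_x(\tau_\O-t)^+\,dx=\int_t^\infty Q_\O\le\int_t^\infty Q_B=\int_B\mathbb E_x(\tau_B-t)^+\,dx
\]
for every $t\ge0$. Each admissible $\Psi$ is an integral of the functions $(\cdot-t)^+$ against a positive measure on $[0,+\infty)$, and the last assertion follows.
\end{proof}

\section{Application to Blaschke-Santal\'o diagrams\label{sdiag}}

Let $\mathcal S$ be the class of nonempty plane open sets of finite area whose components are simply connected. To the variables $x_\O$ and $y_\O$ of~\cite{bp} we add a third one:
\begin{align*}
x_\O=\frac{|\D|\,\lambda_1(\D)}{|\O|\,\lambda_1(\O)}\,, && y_\O=\frac{|\D|^2\,T(\O)}{|\O|^2\,T(\D)}\,, && z_\O=\frac{|\D|^2Z(\O)}{|\O|^2Z(\D)}\,.
\end{align*}
The Kohler-Jobin inequality reads $x_\O^2\le y_\O$. Theorem~\ref{main} places $z_\O$ in between, and determines one boundary of each of the two new diagrams.

\begin{coro}
Every $\O\in\mathcal S$ satisfies $x_\O^2\le z_\O\le y_\O$. For every $t\in(0,1]$,
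\begin{align*}
\inf\{z_\O:\ \O\in\mathcal S,\ x_\O=t\}=t^2\,, && \max\{z_\O:\ \O\in\mathcal S,\ y_\O=t\}=t\,.
\end{align*}
Moreover, $z_\O=y_\O$ if and only if every component of $\O$ is a disc.
\end{coro}
\begin{proof}
The quantities $Z$ and $T$ are additive over components, and $\lambda_1$ is attained on one of them. So the inequalities and the equality case follow from Theorem~\ref{main}.

A union of disjoint discs with area fractions $t_i$ has $x_\O=\max t_i$ and $y_\O=z_\O=\sum t_i^2$. This sum takes every value in $(0,1]$, which gives the maximum. For the infimum, take one disc with fraction $t$ and divide the remaining area among $n$ equal discs, with $n\to\infty$.
\end{proof}

\begin{rema}\label{open}
Several natural strengthenings are not reached by our arguments. Both~\eqref{low} and~\eqref{up} make sense for domains with holes, but the proofs use the M\"obius group, and we do not know whether the inequalities hold there. We also do not know whether, for given $\lambda_1$, the disc minimizes $\sum_k\lambda_k^{-s}$ for every $s>1$, or the heat trace at every time. Theorem~\ref{main} settles the exponent $s=2$ for simply connected domains. Finally, Theorem~\ref{heat}(a) is integrated in time, and we have not proved the pointwise inequality $Q_\O(t)\ge Q_B(t)$.
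\end{rema}

\begin{thebibliography}{99}

\bib{alt}{A. Alvino, P.-L. Lions, G. Trombetti}{Comparison results for elliptic and parabolic equations via Schwarz symmetrization}{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf7} (1990), 37--65}

\bib{abc}{V. Amato, L. Barbato, E. Cristoforoni, A.L. Masiello, C. Nitsch, C. Trombetti, F. Villone}{A unified quantitative approach to Chiti and Kohler-Jobin inequalities}{arXiv:2610.31063}

\bib{ab}{M.S. Ashbaugh, R.D. Benguria}{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}{Ann. of Math. {\bf135} (1992), 601--628}

\bib{avk}{F.G. Avkhadiev}{Solution of the generalized Saint Venant problem}{Sb. Math. {\bf189} (1998), 1739--1748}

\bib{bae}{A. Baernstein II}{Symmetrization in Analysis}{Cambridge University Press (2019)}

\bib{bdfpv}{B. Brandolini, I. de Bonis, V. Ferone, G. Piscitelli, B. Volzone}{First eigenvalue and torsional rigidity: isoperimetric inequalities for the fractional Laplacian}{arXiv:2512.17400}

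\bib{bra}{L. Brasco}{On torsional rigidity and principal frequencies: an invitation to the Kohler-Jobin rearrangement technique}{ESAIM Control Optim. Calc. Var. {\bf20} (2014), 315--338}

\bib{bp}{G. Buttazzo, A. Pratelli}{An application of the continuous Steiner symmetrization to Blaschke-Santal\'o diagrams}{arXiv:2011.08760}

\bib{chi}{G. Chiti}{A reverse H\"older inequality for the eigenfunctions of linear second order elliptic operators}{Z. Angew. Math. Phys. {\bf33} (1982), 143--148}

\bib{dh}{B. Dittmar, M. Hantke}{About a P\'olya-Schiffer inequality}{Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A {\bf65} (2011), no.~2, 29--44}

\bib{kj78}{M.-T. Kohler-Jobin}{Une m\'ethode de comparaison isop\'erim\'etrique de fonctionnelles de domaines de la physique math\'ematique, I}{Z. Angew. Math. Phys. {\bf29} (1978), 757--766}

\bib{kj81}{M.-T. Kohler-Jobin}{Isoperimetric monotonicity and isoperimetric inequalities of Payne-Rayner type for the first eigenfunction of the Helmholtz problem}{Z. Angew. Math. Phys. {\bf32} (1981), 625--646}

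\bib{kul}{A. Kulikov}{Functionals with extrema at reproducing kernels}{Geom. Funct. Anal. {\bf32} (2022), 938--949; arXiv:2203.12349}

\bib{lm}{R.S. Laugesen, C. Morpurgo}{Extremals for eigenvalues of Laplacians under conformal mapping}{J. Funct. Anal. {\bf155} (1998), 64--108}

\bib{lut}{J.M. Luttinger}{Generalized isoperimetric inequalities}{J. Math. Phys. {\bf14} (1973), 586--593}

\bib{nt}{F. Nicola, P. Tilli}{The Faber-Krahn inequality for the short-time Fourier transform}{Invent. Math. {\bf230} (2022), 1--30}

\bib{ps}{G. P\'olya, M. Schiffer}{Convexity of functionals by transplantation}{J. Analyse Math. {\bf3} (1954), 245--345}

\bib{rep}{J. Repka}{Tensor products of unitary representations of $SL_2(\R)$}{Amer. J. Math. {\bf100} (1978), 747--774}

\bib{sal}{R.G. Salahudinov}{Isoperimetric inequality for torsional rigidity in the complex plane}{J. Inequal. Appl. {\bf6} (2001), 253--260}

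\bib{tal}{G. Talenti}{Elliptic equations and rearrangements}{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf3} (1976), 697--718}

\bib{vaz}{J.L. V\'azquez}{Sym\'etrisation pour $u_t=\Delta\varphi(u)$ et applications}{C. R. Acad. Sci. Paris S\'er. I Math. {\bf295} (1982), 71--74}

\bib{vil}{F. Villone}{A proof of the Kohler-Jobin inequality via eigenfunction rearrangement}{arXiv:2612.24345}

\end{thebibliography}

\end{document}
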